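\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\LL}{\mathcal L}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\bfe}{\equiv_{\infty\omega}}
\newcommand{\bs}{\setminus}

\begin{document}

\title{Borel completeness and the main gap for hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a main gap theorem for universal theories in a countable relational language of bounded arity, in which non-structure is already visible in the countable models. Either the theory is Borel complete and has $2^\lambda$ back-and-forth inequivalent models in every infinite cardinality $\lambda$, or it has fewer than $\beth_{\omega_1}$ models in all, up to back-and-forth equivalence. The second case holds exactly when the theory is stable and the process of decomposing its models into components is well-founded. We also show that the dividing line is unchanged by adding unary predicates.
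\end{abstract}

\maketitle

\section{Introduction}

Cellularity marks the point at which a hereditary class begins to have many countable members. It governs the number of countable structures of a given age \cite{MPW}, the number of substructures of a stable structure \cite{LM}, and the number of siblings \cite{BLsib}. In \cite{BL}, Braunfeld and Laskowski explain this for mutually algebraic structures. Such a structure splits into independent components, and if it is not cellular then some elementary extension has infinitely many new infinite components.

Beyond this point, counting can no longer tell classes apart, since there are already continuum many countable models. The finer measure is the Borel reducibility of Friedman and Stanley \cite{FS}, and the strongest form of ``many models'' behavior is Borel completeness: the countable models are as hard to classify as arbitrary countable structures. One would like a structural reason behind every failure of Borel completeness.

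For complete theories, the dividing lines of Shelah's main gap \cite{Sh} do not provide one. For instance, dense linear orders are unstable but $\omega$-categorical. Results are known for particular classes, such as o-minimal theories \cite{RS} and colored linear orders \cite{Rast}. The closest to ours is due to Laskowski and Shelah \cite{LS}. They prove that an $\omega$-stable theory has the maximal number of back-and-forth inequivalent models in every infinite cardinality if and only if it has eni-DOP or is eni-deep, and that it is then Borel complete. We prove such a theorem for hereditary classes, with no stability hypothesis.

The dividing line comes from iterating the decomposition into components. If quantifier-free formulas are stable, a model splits into independent components over any existentially closed substructure. We may then enlarge the base inside one component and split again. We call a universal theory \emph{shallow} if it is stable and this process must stop (Definition~\ref{def:chain}). Below, $\bfe$ denotes back-and-forth equivalence.

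\begin{theorem}[Theorem \ref{thm:gap}]
Let $T$ be a universal theory in a countable relational language of bounded arity.
\begin{enumerate}
\item If $T$ is not shallow, then $T$ is Borel complete, and for every infinite $\lambda$ it has $2^\lambda$ pairwise $\bfe$-inequivalent models of cardinality $\lambda$.
\item If $T$ is shallow, then for some $\gamma<\omega_1$ it has at most $\beth_\gamma$ models up to $\bfe$, and at most $\beth_\gamma(|\alpha|+\aleph_0)$ models of cardinality $\aleph_\alpha$ up to isomorphism, for every $\alpha$.
\end{enumerate}
\end{theorem}

So if the countable models of $T$ are anything less than maximally complicated, then its models of every cardinality obey a bound of the kind in Shelah's structure theorem. As a very special case of (1), every hereditary class of tournaments or of permutations with arbitrarily large members is Borel complete. The theorem is specific to hereditary classes of relational structures. Neither conclusion holds for Harrison-Trainor's first-order theory \cite{HT} that encodes abelian $p$-groups, and (1) fails if function symbols are allowed (Example~\ref{ex:functions}).

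Cellularity is characterized in \cite{BL} by the behavior of unary expansions. The main gap is also a monadic dividing line, in the sense of Baldwin and Shelah \cite{BS}.

\begin{theorem}[Theorem \ref{thm:monadic}]
For $T$ as above, if the expansions of models of $T$ by countably many unary predicates fall into at least $\beth_{\omega_1}$ classes under $\bfe$, then $T$ itself is Borel complete.
\end{theorem}

We do not characterize Borel completeness outright, since a shallow theory can be Borel complete (Example~\ref{ex:cross}).

Section 2 introduces components and proves the structure theorem, following the pattern of the tree decompositions in \cite{BS, Sh}. Sections 3 and 4 prove non-structure in the unstable and the stable case. In both we encode the Friedman--Stanley tree of tuples of a digraph. This would be easy if we could color the pieces of the encoding, and the work lies in recovering the tree from the bare structure. In the stable case we do this by attaching finite gadgets, repeated infinitely often, that every isomorphism must respect. These are related to the cliques of exchangeable tuples used in \cite{BLsib}.

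Apart from basic local stability theory and one boundedness theorem from descriptive set theory, the proofs are self-contained.

\section{Components and chains}

Throughout, $\LL$ is a countable relational language whose symbols have arity at most $r$, where $r\geq 2$, and $T$ is a universal $\LL$-theory. \emph{All types are quantifier-free.} Thus if two tuples have different types over a set, this is witnessed by at most $r$ elements in all. We say $T$ is \emph{stable} if no quantifier-free formula has the order property in a model of $T$.

A \emph{digraph} is an infinite set with an arbitrary binary relation. The theory $T$ is \emph{Borel complete} if there is a Borel map $G\mapsto N_G$, from digraphs on $\omega$ to models of $T$ on $\omega$, such that $G\cong H$ if and only if $N_G\cong N_H$. We will use the standard fact that $M\bfe N$ if and only if $M\cong N$ in some (equivalently, every) forcing extension in which both are countable; see e.g.\ \cite{URL}.

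\subsection{Components}

Write $M\leq_1 N$ if $M$ is an existentially closed substructure of $N$. Disjoint sets $X,Y\subseteq N\bs M$ are \emph{independent over $M$} if $\tp(X/MY)$ is finitely satisfiable in $M$.

\begin{fact}\label{fact:sum}
Suppose $T$ is stable and $M\models T$ is infinite.
\begin{enumerate}
\item If $M\leq_1N$, then independence over $M$ is symmetric in $N$.
\item Suppose $M\leq_1N_i$ for $i\in I$, with the sets $N_i\bs M$ pairwise disjoint. There is a unique structure $\bigoplus_M N_i$ on $\bigcup_i N_i$ that extends every $N_i$, and in which each $N_i\bs M$ is independent over $M$ from the union of the others. It is a model of $T$ in which $M$ and every $N_i$ are existentially closed.
\item The operation $\bigoplus_M$ is associative, and commutes with passing to substructures $M\subseteq N_i'\subseteq N_i$.
\end{enumerate}
\end{fact}

This is local stability theory \cite[Section 8.3]{TZ}. Each $N_i$ embeds over $M$ in a monster model of $Th(M)$. There, every quantifier-free type over $M$ has a unique global extension finitely satisfiable in $M$, and these extensions commute.

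\begin{definition}
Suppose $T$ is stable and $M\leq_1N\models T$. A nonempty $X\subseteq N\bs M$ is \emph{connected over $M$} if it has no partition into two nonempty sets that are independent over $M$. A \emph{component} is a maximal connected set.
\end{definition}

\begin{lemma}\label{lem:components}
Every finite subset of a connected set $X$ lies in a finite connected subset of $X$. The components $C$ partition $N\bs M$, and $N=\bigoplus_M(M\cup C)$.
\end{lemma}

\begin{proof}
The union of two connected sets that meet is connected. So on any $X\subseteq N\bs M$, lying in a common finite connected subset of $X$ is an equivalence relation. Splitting repeatedly, we can write every finite $Z\subseteq X$ as a disjoint union of connected sets $Z_i$ with $M\cup Z=\bigoplus_M(M\cup Z_i)$, and each $Z_i$ lies in one class. Hence $M\cup X=\bigoplus_M(M\cup C)$, where $C$ ranges over the classes. If $X$ is connected there is only one class, which gives the first statement. The second follows by taking $X=N\bs M$.
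\end{proof}

\subsection{Shallow theories}

\begin{definition}\label{def:chain}
Suppose $T$ is stable. A \emph{chain} is a finite or infinite, strictly increasing sequence $M_0\leq_1M_1\leq_1\cdots$ of countably infinite models of $T$ such that $M_n\bs M_k$ is connected over $M_k$ whenever $k<n$. We call $T$ \emph{deep} if it is stable and has an infinite chain, and \emph{shallow} if it is stable and has none.
\end{definition}

For example, the theory of forests is deep. Start with a tree $M_0$ in which every degree is infinite, and at each step attach a new such tree by one edge to a vertex added at the previous step.

\begin{proposition}\label{prop:shallow}
Suppose $T$ is shallow. There is $\gamma<\omega_1$ such that $T$ has at most $\beth_\gamma$ models up to $\bfe$, and at most $\beth_\gamma(|\alpha|+\aleph_0)$ models of cardinality $\aleph_\alpha$ up to isomorphism. The same bounds hold for expansions of models of $T$ by countably many unary predicates.
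\end{proposition}

\begin{proof}
We treat the expansions, computing $\leq_1$, components and chains in the $\LL$-reducts. Code finite chains so that $M_k\bs M_{k-1}\subseteq\omega\times\{k\}$. By Lemma~\ref{lem:components}, the codes form a Borel set. Proper extension is a well-founded Borel relation on this set, so it has countable rank \cite[Theorem 31.1]{Kechris}.

Let $\bar M=(M_0,\dots,M_k)$ be a chain of rank $\rho$, and fix a unary expansion of $M_k$. Let $\mathcal N(\bar M)$ be the class of expanded models $N$ extending it, such that $M_k\leq_1N$ and $N\bs M_i$ is connected over $M_i$ for all $i<k$. Put $\mu=|\alpha|+\aleph_0$. We prove by induction on $\rho$ that $\mathcal N(\bar M)$ has at most $\beth_{\rho+2}$ members up to $\bfe$ over $M_k$, and at most $\beth_{\rho+2}(\mu)$ members of size at most $\aleph_\alpha$ up to isomorphism over $M_k$.

Let $N\in\mathcal N(\bar M)$ and let $C$ be a component of $N$ over $M_k$. We claim that $(M_k\cup C)\bs M_i$ is connected over $M_i$ for each $i\leq k$. This is clear for $i=k$. Suppose $i<k$ and $Y_1,Y_2$ is a partition into nonempty independent sets. As $M_k\bs M_i$ is connected, we may assume it lies in $Y_1$. Put $R=N\bs(M_k\cup C)$. Given a tuple from $Y_1\cup R$ satisfying a quantifier-free formula over $M_iY_2$, we can first replace its entries in $R$ by elements of $M_k$, and then replace all its entries by elements of $M_i$. So $Y_1\cup R$ is independent from $Y_2$ over $M_i$, contradicting the connectedness of $N\bs M_i$.

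By the claim and Lemma~\ref{lem:components}, a L\"owenheim--Skolem argument gives $M_{k+1}\leq_1M_k\cup C$ such that $(\bar M,M_{k+1})$ is a chain, and then $M_k\cup C\in\mathcal N(\bar M,M_{k+1})$. There are at most $2^{\aleph_0}$ possibilities over $M_k$ for the expanded $M_{k+1}$. By induction, there are at most $\beth_{\rho+1}$ possibilities for $M_k\cup C$ up to $\bfe$ over $M_k$, and at most $\beth_{\rho+1}(\mu)$ of size at most $\aleph_\alpha$ up to isomorphism over $M_k$.

By Lemma~\ref{lem:components}, $N$ is determined up to isomorphism over $M_k$ by the number of its components of each isomorphism type. Passing to a forcing extension, we see that it is determined up to $\bfe$ by the number of its components in each $\bfe$-class, with all infinite cardinals identified. This completes the induction. Finally, every infinite model lies in $\mathcal N(M_0)$ for one of at most $2^{\aleph_0}$ countable structures $M_0$.
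\end{proof}

\section{Trees of tuples and unstable theories}

\subsection{Trees of tuples}

Given a digraph $G$, choose a dense linear order $D_G$ without endpoints, of size $|G|$, and a map $D_G\to G$ all of whose fibers are dense. A \emph{node} of $G$ is an element $\eta$ of the tree $D_G^{<\omega}$, and its \emph{level} is its length. Each node lies over a tuple from $G$, and a child $\eta^\frown d$ is \emph{over} the image of $d$. The \emph{label} of a node is a positive integer coding the length and type of its tuple.

If $G$ and $H$ are countable and isomorphic, a back-and-forth argument lifts the isomorphism to one from $D_G$ to $D_H$. So the trees are isomorphic by a map preserving labels and the order on siblings. For the converse we need much less than an isomorphism of trees.

\begin{lemma}\label{lem:bisim}
Let $G,H$ be countable digraphs, and let $R$ be a nonempty relation between nodes of $G$ and nodes of $H$ such that related nodes have the same label. Suppose that whenever $\eta R\eta'$ and $a\in G$, some child of $\eta$ over $a$ is related to a child of $\eta'$, and symmetrically for $a\in H$. Then $G\cong H$.
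\end{lemma}

\begin{proof}
The pairs of tuples under related nodes form a back-and-forth system.
\end{proof}

\subsection{The unstable case}

\begin{proposition}\label{prop:unstable}
Suppose $T$ is not stable. Then each digraph $G$ can be assigned a model $N_G$ of $T$ of size $|G|$ so that, for countable $G$ and $H$, we have $G\cong H$ if and only if $N_G\cong N_H$.
\end{proposition}

\begin{proof}
By Ramsey's theorem and compactness, some model of $T$ contains a quantifier-free indiscernible sequence of tuples $\bar a_j$ with $\tp(\bar a_i\bar a_j)\neq\tp(\bar a_j\bar a_i)$ for $i<j$. The non-constant coordinates form disjoint \emph{rows} $\{j\}\times I$, with $I$ finite. Let $K$ consist of the constant coordinates, together with $r$ rows placed below and $r$ rows placed above all the others. Stretching the sequence, we obtain for every linear order $J$ a model $N_J=K\cup(J\times I)$ of $T$.

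Call a tuple $\bar u$ of distinct elements of $I$ \emph{sensitive} if the type of $(j,\bar u)$ over $K\cup(\{i\}\times I)$ depends on whether $i<j$ or $i>j$. Here we compare types for different $i$ by identifying the rows. An enumeration of $I$ is sensitive. Let $d$ be the least length of a sensitive tuple.

If $\bar u$ is not sensitive, then $(j,\bar u)$ and $(j',\bar u)$ have the same type over everything outside rows $j$ and $j'$. To see this, consider one atomic formula and move $j$ past one of its rows at a time. By indiscernibility, at each step the other rows it mentions may be taken in $K$.

\medskip\noindent\textbf{The construction.}
A \emph{block} of a linear order is a class of the relation ``only finitely many points lie between''. Fix $c>|I|^d$. Let $J_\eta$ be the linear order obtained by unfolding the equations
\[J_\eta=\mathbb Q+\beta_\eta+\sum_{e\in D_G}J_{\eta^\frown e},\]
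where $\beta_\eta$ is a finite order of size $c^m$ and $m$ is the label of $\eta$. Put $J(G)=J_\emptyset+\mathbb Q$ and $N_G=N_{J(G)}$. The blocks of $J(G)$ are the $\beta_\eta$ and singletons. Isomorphic countable digraphs give isomorphic models.

Conversely, let $f\colon N_G\to N_H$ be an isomorphism. Put $K_G=K\cup f^{-1}(K)$ and $K_H=f(K_G)$, so both contain $K$. We make the following definitions in $N_G$, and likewise in $N_H$. Consider $d$-tuples of distinct elements outside $K_G$. Write $\bar x\sim\bar y$ if there is a finite $Z$, disjoint from $K_G$ and containing both tuples, such that $\bar x$ and $\bar y$ have the same type over $N_G\bs Z$. This is an equivalence relation, and $f$ preserves it.

Call a block \emph{exceptional} if one of its rows meets $K_G$. Call a tuple $\bar x$ \emph{good} if $\bar x=(j,\bar u)$ with $\bar u$ sensitive and $j$ in a non-exceptional block. If $\bar x$ does not meet row $i$, let $p(\bar x,i)$ be its type over $K\cup(\{i\}\times I)$.

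If $\bar x=(j,\bar u)$ with $\bar u$ sensitive, then $p(\bar x,i)$ takes one value for $i<j$ and a different value for $i>j$. For any other $d$-tuple, the part in each row is not sensitive, by the choice of $d$. So $p(\bar x,i)$ is constant, and any part lying in a non-exceptional block can be moved to infinitely many other rows without changing the $\sim$-class. Thus only finitely many tuples that are not good have a finite class.

Now let $\bar x=(j,\bar u)$ be good, with $j$ in the block $\beta$. Its class contains $(j',\bar u)$ for all $j'\in\beta$. If $\bar y\sim\bar x$, then $p(\bar x,i)=p(\bar y,i)$ for all but finitely many $i$. There are infinitely many points on each side of $\beta$ and between any two blocks, so $\bar y$ lies in a single row of $\beta$. Hence the class of $\bar x$ has size at least $|\beta|$ and less than $c|\beta|$.

It follows that, with finitely many exceptions, $f$ and $f^{-1}$ take good tuples to good tuples, preserving the size of the block. Let $\eta R\eta'$ if $f$ takes some good tuple in $\beta_\eta$ to a good tuple in $\beta_{\eta'}$. Then $R$ is nonempty, and related nodes have the same label.

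\medskip\noindent\textbf{Children.}
Suppose $\bar x=(j,\bar u)$ witnesses $\eta R\eta'$, and let $a\in G$. Choose children $\zeta_n=\eta^\frown e_n$ over $a$, with $(e_n)$ decreasing and coinitial in $D_G$. Let $\bar x_n=(j_n,\bar u)$ with $j_n\in\beta_{\zeta_n}$. For large $n$, both $\bar x_n$ and $f(\bar x_n)$ are good. So $f(\bar x_n)$ lies in some $\beta_{\zeta_n'}$ with $\zeta_nR\zeta_n'$, and the level of $\zeta'_n$ is one more than that of $\eta'$.

Over any finite set disjoint from $\beta_\eta\times I$, the tuples $\bar x_n$ and $\bar x$ eventually have the same type. So for all but finitely many $i\in J(H)$, we have $p(f(\bar x_n),i)=p(f(\bar x),i)$ for large $n$. Taking $i$ in the initial and in the final copy of $\mathbb Q$ shows that $p(f(\bar x_n),\cdot)$ eventually has the same left value and the same right value as $p(f(\bar x),\cdot)$. Hence, for all but finitely many $i$, the tuple $f(\bar x_n)$ eventually lies on the same side of $i$ as $f(\bar x)$.

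Choose two such points $i$ in $J_{\eta'}$, one on each side of $\beta_{\eta'}$. Then $\beta_{\zeta'_n}\subseteq J_{\eta'}$ for large $n$, so $\zeta'_n$ is a child of $\eta'$. By symmetry and Lemma~\ref{lem:bisim}, $G\cong H$.
\end{proof}

\section{Deep theories}

In this section $T$ is deep and $M_0\leq_1M_1\leq_1\cdots$ is an infinite chain. Put $B_0=M_0$ and $B_k=M_k\bs M_{k-1}$ for $k\geq1$.

\subsection{A tree of copies}

For an infinite set $X$, let $\Omega(X)$ be the union of the \emph{bags} $\{\xi\}\times B_{|\xi|}$ for $\xi\in X^{<\omega}$. Let $\cone(\xi)$ be the union of the bags at $\xi$ and its extensions, and $\base(\xi)$ the union of the bags at proper initial segments of $\xi$.

\begin{lemma}\label{lem:tree}
The set $\Omega(X)$ can be made a model of $T$ so that:
\begin{enumerate}
\item the bags along each branch form a copy of $\bigcup_kM_k$;
\item the cones of two siblings are independent over their common base;
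\item every automorphism of the tree $X^{<\omega}$ induces an automorphism of $\Omega(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_{n,n}=M_n$. For $k<n$, let $N_{k,n}$ be the sum $\bigoplus_{M_k}$ of copies of $N_{k+1,n}$ indexed by $X$. By Fact~\ref{fact:sum}(3), $N_{0,n}\subseteq N_{0,n+1}$, and we take the union. Clause (3) follows from the uniqueness in Fact~\ref{fact:sum}(2).
\end{proof}

If $\xi,\xi'$ are siblings, a \emph{copy} in $\cone(\xi')$ of a tuple from $\cone(\xi)$ is its image under an isomorphism of the subtrees above $\xi$ and $\xi'$. By (3), a tuple and its copy have the same type over everything outside the two cones.

Let $Y\subseteq\cone(\xi)$ be finite and $P\subseteq\base(\xi)$. We say $Y$ is \emph{connected over $P$} if, for every partition of $Y$ into nonempty sets $Y_1,Y_2$,
\begin{equation}\label{eq:conn}
\tp(Y_1Y_2/P)\neq\tp(Y_1Y_2'/P),
\end{equation}
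where $Y_2'$ is a copy of $Y_2$ in a sibling cone. For $P=\base(\xi)$, we just say $Y$ is connected. By Lemma~\ref{lem:tree}(2) and Fact~\ref{fact:sum}, this agrees with the earlier definition when $Y$ lies along a branch. A connected $Y$ is connected over some finite $P$, and the union of two connected subsets of $\cone(\xi)$ that meet is connected.

\subsection{The construction}

The bags are too large for our purposes, since they may already contain any gadget we try to attach. We first thin them out.

Choose $c_k\in B_k$ for each $k\geq1$, and fix an injection $\nu\colon\bigcup_kM_k\to\omega$. Let $x\in B_n$ and $1\leq k\leq n$. By Lemma~\ref{lem:components}, there is a finite $W\subseteq M_n$ containing $x$ and $c_k$ such that $W\bs M_{k-1}$ is connected over $W\cap M_{k-1}$. Among such sets of least size, let the \emph{bridge} $W(x,k)$ be the one minimizing $\sum_{w\in W}2^{\nu(w)}$.

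Let $S_0=\{c_k:k\geq1\}$, and let $S_{m+1}$ be the union of $S_0$ and all the bridges $W(x,k)$ with $x\in S_m$. Put $S=\bigcup_mS_m$. \emph{From now on, each bag is cut down to its part in $S$, and cones and bases accordingly.} By adding bridges, any finite subset of a cone can be enlarged to a finite connected subset of that cone. This uses only bags on the branches leading to the original elements.

For $k\geq1$ put $A_k=W(c_{k+1},k)$. For each $k\geq0$, fix a sequence $\xi_k\in\omega^{k+1}$, and choose finite connected sets $t_{k,0}\subseteq t_{k,1}\subseteq\cdots$ whose union is the cone of $\xi_k$ in $\Omega(\omega)$. Cones are infinite, so we can arrange that:
\begin{itemize}
\item the sizes $|t_{k,j}|$ are distinct for distinct pairs $(k,j)$;
\item in the bag at $\xi_k$, the set $t_{k,0}$ contains $A_{k+1}\cap B_{k+1}$ and, if $k\geq1$, also $A_k\cap B_{k+1}$.
\end{itemize}

\begin{definition}
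Given a digraph $G$, let $X=D_G\sqcup(\omega\times\omega)$. The substructure $N_G$ of $\Omega(X)$ consists of the following, for each node $\eta$ of $G$, say of level $k$:
\begin{enumerate}
\item the bag at $\eta$;
\item for all $i\in\omega$ and all $j\in\omega$ other than the label of $\eta$, a copy of $t_{k,j}$ in the cone of $\eta^\frown(j,i)$, placed in the same way for each $i$.
\end{enumerate}
We call the sets in (2) the \emph{$(\eta,j)$-twigs}, and we call $\eta^\frown(j,i)$ the \emph{top} of the twig.
\end{definition}

Then $N_G\models T$ and $|N_G|=|G|$, and isomorphic countable digraphs give isomorphic models. Labels are positive, so $(\eta,0)$-twigs always exist. If $\xi$ is a non-root node or the top of a twig, it has infinitely many \emph{matching} siblings $\xi'$, meaning that exchanging the two cones is an automorphism of $N_G$.

A twig can detect the node at which it is attached. Let $\eta$ be a node of level $k\geq1$ and $t$ an $(\eta,j)$-twig. Let $\bar b_\eta$ be $A_k\cap B_k$ in the bag at $\eta$, let $\bar p_\eta$ be $A_k\cap M_{k-1}$ in $\base(\eta)$, and let $\bar b'_\eta$ be a copy of $\bar b_\eta$ at any sibling of $\eta$. By the choice of $A_k$,
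\begin{equation}\label{eq:attach}
\tp(t\,\bar b_\eta/\bar p_\eta)\neq\tp(t\,\bar b'_\eta/\bar p_\eta).
\end{equation}
In contrast, \eqref{eq:attach} fails if $t$ is replaced by any tuple avoiding the cones of both $\eta$ and that sibling.

\subsection{Twin families}

\begin{definition}
A \emph{twin family} in a structure is an infinite sequence of pairwise disjoint nonempty finite tuples, all of the same length, such that exchanging any two of them and fixing everything else is an automorphism.
\end{definition}

For fixed $\eta$ and $j$, the $(\eta,j)$-twigs form a twin family. We show that twigs account for essentially all twin families.

\begin{lemma}\label{lem:closure}
Let $C$ be a member of a twin family in $N_G$. Let $\xi$ be a non-root node or the top of a twig, and suppose at least $r+1$ members avoid $\cone(\xi)$. If a finite connected $Y\subseteq\cone(\xi)\cap N_G$ meets $C$, then $Y\subseteq C$. In particular, $C$ contains every twig that it meets.
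\end{lemma}

\begin{proof}
Otherwise, $Y_1=Y\cap C$ and $Y_2=Y\bs C$ satisfy \eqref{eq:conn} for some $P\subseteq\base(\xi)$ with $|P|\leq r$. Choose a member $C'$ avoiding both $\cone(\xi)$ and $P$. Take the copy $Y_2'$ at a matching sibling $\xi'$ whose cone avoids $C\cup C'$.

Exchanging $C$ and $C'$ fixes $Y_2$ and $Y_2'$, and sends $Y_1\cup P$ to a set outside the cones of $\xi$ and $\xi'$. Over such a set, $Y_2$ and $Y_2'$ have the same type. This contradicts \eqref{eq:conn}.

For the last statement, a twig is finite and connected, and it is the whole of $N_G$ in the cone of its top.
\end{proof}

\begin{lemma}\label{lem:nobags}
In any twin family in $N_G$, all but finitely many members meet a twig.
\end{lemma}

\begin{proof}
If not, there is a twin family $(C_n)$ contained in the bags at nodes. Let $s$ be the length of its members. Passing to a subfamily, we may assume that each coordinate either stays in one bag or lies in a different bag for each $n$.

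\medskip\noindent\textbf{Case 1.} Some coordinate $x_n\in C_n$ lies in the bag at $\zeta_n$, with the $\zeta_n$ distinct.
\medskip

Each element lies in only finitely many cones, so for large $n$ the cone of $\zeta_n$ avoids $C_0,\dots,C_r$. This cone contains a finite connected $Y\subseteq N_G$ with $x_n\in Y$ and $|Y|>s$. This contradicts Lemma~\ref{lem:closure}.

\medskip\noindent\textbf{Case 2.} Every coordinate stays in one bag.
\medskip

We first reduce to a single bag. Among the bags that occur, let the one at $\xi$ have maximal level, and suppose others occur. Let $h$ exchange $\cone(\xi)$ with a matching cone containing none of these bags. Let $g_{mn}$ exchange $C_m$ and $C_n$.

For distinct $l,m,n$, the automorphism $(g_{lm}\,hg_{mn}h)^2$ is a $3$-cycle on the parts of $C_l,C_m,C_n$ outside $\cone(\xi)$, and it fixes everything else. So every even permutation of the outside parts is an automorphism. A transposition agrees with an even permutation on any given finite set, so the outside parts form a twin family. Hence so do the inside parts, and these lie in the bag at $\xi$.

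We may therefore regard the $C_n$ as tuples from $S\cap B_j$, where $j$ is the level of $\xi$. Passing to a subfamily, assume that none meets $S_0$, and that all values of $\nu$ on $C_n$ are less than all its values on $C_{n+1}$.

Exchanging two members preserves every instance of \eqref{eq:conn} in which $Y\cup P$ lies along a branch. Indeed, we may place the instance on a branch of nodes through $\xi$ and take $Y_2'$ in a matching cone. The exchange is an automorphism when performed in the bag at $\xi$. If that bag is copied in the matching cone, the exchange is also an automorphism when performed in the copy.

\medskip\noindent\textbf{Claim.} There is $b\in\omega$ such that no bridge $W=W(x,k)$ with $x\in S$ meets more than $b$ members.
\medskip

If $W$ meets enough members, then at least $2^sr+2$ members not containing $x$ meet $W$ in the same nonempty set of coordinates. Let $C$ be one of them. We show that $W^-=W\bs C$ still has the connectedness required of a bridge, contradicting the minimality of $|W|$.

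Consider a partition of $W^-\bs M_{k-1}$ into two nonempty sets. At least $r+1$ of the other members just found are divided by it in the same way. (If $j<k$ they lie among the parameters, and there is nothing to divide.) Extend the partition to $W\bs M_{k-1}$ by dividing $C\cap W$ in this way too.

Then \eqref{eq:conn} holds, and it is witnessed by at most $r$ elements of $W$. One of the $r+1$ members contains none of these elements. Exchanging it with $C$ gives a witness inside $W^-$. This proves the Claim.

\medskip
Let $m$ be least such that $S_{m+1}$ meets $C_b$. Then $C_b$ meets a bridge $W(x,k)$ with $x\in S_m$, so $x\notin C_b$. By the Claim, this bridge avoids $C_n$ for some $n<b$. Exchanging $C_n$ and $C_b$ fixes $x$ and $c_k$, and preserves the size and connectedness of the bridge. But it lowers $\sum_w 2^{\nu(w)}$, contradicting the choice of $W(x,k)$.
\end{proof}

\subsection{Recovering the tree}

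Fix an isomorphism $f\colon N_G\to N_H$.

\begin{lemma}\label{lem:nodes}
There is a bijection $\eta\mapsto\eta^f$ from the nodes of $G$ to those of $H$, preserving levels and labels, such that for all $\eta$ and $j$, all but finitely many $(\eta,j)$-twigs are mapped by $f$ onto $(\eta^f,j)$-twigs. The corresponding statement holds for $f^{-1}$ and the inverse bijection.
\end{lemma}

\begin{proof}
The images of the $(\eta,j)$-twigs form a twin family. By Lemma~\ref{lem:nobags}, for all but finitely many such twigs $t$, the set $f(t)$ meets a twig $t'$. Applying Lemma~\ref{lem:closure} in $N_H$ and in $N_G$ gives $t'\subseteq f(t)$ and $t\subseteq f^{-1}(t')$, so $f(t)=t'$. Comparing sizes, $t'$ is an $(\eta',j)$-twig for some $\eta'$ of the same level $k$ as $\eta$.

Fix an $(\eta,0)$-twig $\ell$ whose image is a twig, and let $\eta^f$ be the node at which $f(\ell)$ is attached. Let $t\neq\ell$ be any $(\eta,j)$-twig whose image is a twig. We claim $f(t)$ is attached at $\eta^f$, which is clear if $k=0$.

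As $t_{k,0}\subseteq t_{k,j}$, a subtuple of $f(t)$ has the same type as $f(\ell)$ over everything outside $f(t)\cup f(\ell)$. So $f(t)$ satisfies \eqref{eq:attach} at $\eta^f$, where we choose a sibling node whose cone avoids $f(t)$. Hence $f(t)$ meets $\cone(\eta^f)$. As it is attached at level $k$, it is attached at $\eta^f$.

The same argument for $f^{-1}$ yields the inverse map. The label of a node is the unique $j$ for which it has no twigs, so labels are preserved.
\end{proof}

\begin{lemma}\label{lem:children}
For every node $\eta$, and all but finitely many nodes $\zeta$ that are children of $\eta$, the node $\zeta^f$ is a child of $\eta^f$.
\end{lemma}

\begin{proof}
Let $k$ be the level of $\eta$. We may assume $k\geq1$. Fix distinct $(\eta,0)$-twigs $\ell_1,\ell_2$ such that $f(\ell_1)$ is a twig at $\eta^f$. Choose a finite $P$, contained in the bags at and below $\eta$, such that $\ell_1$ is connected over $P$ and $P$ contains $A_{k+1}\cap M_k$.

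Let $Z\subseteq N_H$ consist of $f(\ell_1\cup\ell_2\cup P)$, the tuples $\bar b_{\eta^f}$ and $\bar p_{\eta^f}$, and copies of $\bar b_{\eta^f}$ at two sibling nodes of $\eta^f$. For all but finitely many children $\zeta$ of $\eta$, the cone of $\zeta$ avoids $f^{-1}(Z)$ and the cone of $\zeta^f$ avoids $Z$. Fix such a $\zeta$, and suppose that $\zeta^f$ is not a child of $\eta^f$.

Let $\bar x$ be a copy of $\ell_1$ in $\cone(\zeta)\cap N_G$. Then for $i=1,2$,
\begin{equation}\label{eq:like}
\bar x\text{ and }\ell_i\text{ have the same type over }N_G\bs(\cone(\zeta)\cup\ell_i).
\end{equation}
Put $E=f^{-1}(\cone(\zeta^f)\cap N_H)$, so $E$ avoids $\ell_1\cup\ell_2\cup P$. We will use the following property of $E$.

\begin{itemize}
\item[$(*)$] For every finite tuple $\bar u$ from $E$ and every finite $Q\subseteq N_G\bs E$, there is $\bar u^*$ disjoint from $\cone(\zeta)\cup\ell_1\cup\ell_2$ with $\tp(\bar u^*/Q)=\tp(\bar u/Q)$.
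\end{itemize}

To prove this, let $\theta$ be the parent of $\zeta^f$, which has level $k$. For large $j$, every $(\theta,j)$-twig contains a copy of $f(\bar u)$. Fix such a $j$. By Lemma~\ref{lem:nodes}, we can choose a $(\theta,j)$-twig that avoids $f(Q\cup\ell_1\cup\ell_2)$ and whose preimage is a twig attached at level $k$. This preimage avoids $\cone(\zeta)$, and we let $\bar u^*$ be the preimage of the copy.

There are now three cases, and each gives a contradiction.

\medskip\noindent\textbf{Case 1.} $\bar x$ avoids $E$.
\medskip

By Lemma~\ref{lem:nodes}, some $(\zeta,0)$-twig $t$ lies in $E$. The tuple $\bar x$ contains $\bar b_\zeta$, the twig $\ell_1$ contains a copy of $\bar b_\zeta$, and $P$ contains $\bar p_\zeta$. So $\tp(t\bar x/P)\neq\tp(t\ell_1/P)$ by \eqref{eq:attach}. Applying $(*)$ with $Q=\bar x\cup\ell_1\cup P$, we may replace $t$ by a tuple outside $\cone(\zeta)\cup\ell_1$. This contradicts \eqref{eq:like}.

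\medskip\noindent\textbf{Case 2.} $\bar x$ lies in $E$.
\medskip

The node $\zeta^f$ has level $k+1$ and is not a child of $\eta^f$. So $f(\bar x)$ avoids the cone of $\eta^f$, and it avoids the cone of at least one of the two chosen siblings. Thus \eqref{eq:attach}, at $\eta^f$ and this sibling, holds for $f(\ell_1)$ but not for $f(\bar x)$. The parameters involved lie in $Z\bs f(\ell_1)$, so this contradicts \eqref{eq:like}.

\medskip\noindent\textbf{Case 3.} $\bar x=\bar u\bar v$ up to reordering, with both parts nonempty, $\bar u$ in $E$, and $\bar v$ outside $E$.
\medskip

Write $\ell_i=\bar u_i\bar v_i$ correspondingly, and take $\bar u^*$ from $(*)$ with $Q=\bar v\cup\bar v_1\cup P$. Writing $\equiv$ for equality of types over $P$, we have
\[\bar u_1\bar v_1\;\equiv\;\bar u\bar v\;\equiv\;\bar u^*\bar v\;\equiv\;\bar u^*\bar v_1\;\equiv\;\bar u\bar v_1\;\equiv\;\bar u_2\bar v_1.\]
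The first and third steps are \eqref{eq:like} for $i=1$. The second and fourth use the choice of $\bar u^*$, and the last is \eqref{eq:like} for $i=2$. Since $\bar u_2$ is a copy of $\bar u_1$ in a sibling cone, this contradicts the connectedness of $\ell_1$ over $P$.
\end{proof}

\begin{proposition}\label{prop:deep}
If $T$ is deep and $G,H$ are countable digraphs, then $G\cong H$ if and only if $N_G\cong N_H$.
\end{proposition}

\begin{proof}
We have already noted the forward direction. Conversely, given an isomorphism $f$, relate each node $\eta$ to $\eta^f$. Every node has infinitely many children over each vertex. So by Lemma~\ref{lem:nodes}, and Lemma~\ref{lem:children} for $f$ and $f^{-1}$, this relation satisfies the hypotheses of Lemma~\ref{lem:bisim}.
\end{proof}

\section{The main gap}

\begin{theorem}\label{thm:gap}
Let $T$ be a universal theory in a countable relational language of bounded arity. Exactly one of the following holds, and $(2)$ holds if and only if $T$ is shallow.
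\begin{enumerate}
\item $T$ is Borel complete, and for every infinite $\lambda$ it has $2^\lambda$ pairwise $\bfe$-inequivalent models of cardinality $\lambda$.
\item For some $\gamma<\omega_1$, $T$ has at most $\beth_\gamma$ models up to $\bfe$, and at most $\beth_\gamma(|\alpha|+\aleph_0)$ models of cardinality $\aleph_\alpha$ up to isomorphism, for every $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two alternatives are incompatible, and a shallow theory satisfies (2) by Proposition~\ref{prop:shallow}. So suppose $T$ is unstable or deep, and consider the assignment $G\mapsto N_G$ of Proposition~\ref{prop:unstable} or~\ref{prop:deep}.

For digraphs on $\omega$, use one fixed order $D_G$ and one fixed map $D_G\to\omega$. Then each atomic fact about $N_G$ is determined by the nodes involved and their labels. Enumerating the universe of $N_G$ in a fixed manner, we get a Borel map. Thus $T$ is Borel complete.

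The assignment is built from countable data fixed in advance: the type of an indiscernible sequence, or a chain with its bridges and twigs. The properties of these data that we used are absolute. So the two propositions apply to the same assignment in every forcing extension. By collapsing cardinals, we obtain $G\bfe H$ if and only if $N_G\bfe N_H$, for digraphs of any size.

Finally, for $A\subseteq\lambda$, let $G_A$ be the well-order $(\lambda,<)$ with a loop added at each element of $A$. These $2^\lambda$ digraphs remain pairwise non-isomorphic in every forcing extension, and each $N_{G_A}$ has cardinality $\lambda$.
\end{proof}

\begin{theorem}\label{thm:monadic}
For $T$ as in Theorem~\ref{thm:gap}, the following are equivalent, and they imply that $T$ is Borel complete.
\begin{enumerate}
\item $T$ is not shallow.
\item $T$ has at least $\beth_{\omega_1}$ models up to $\bfe$.
\item The expansions of models of $T$ by countably many unary predicates fall into at least $\beth_{\omega_1}$ classes under $\bfe$.
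\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gap} gives $(1)\Rightarrow(2)$ and Borel completeness. The implication $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:shallow}.
\end{proof}

We close with two examples marking the limits of Theorem~\ref{thm:gap}. The first shows that the language must be relational.

\begin{example}\label{ex:functions}
Vector spaces over $\mathbb F_2$ with an alternating bilinear form are axiomatized by a universal theory in a finite language with a function symbol for addition. This theory is unstable. But a countable model is determined by the dimensions of its radical and of the quotient by its radical. So there are only countably many countable models.
\end{example}

The second shows that Borel completeness alone does not imply alternative (1).

\begin{example}\label{ex:cross}
Let $T$ say that $E_n$ is an equivalence relation with at most $n+2$ classes, for each $n\in\omega$. Its models include the cross-cutting equivalence relations that Laskowski and Ulrich \cite{LU} prove to be Borel complete. So $T$ is Borel complete.

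On the other hand, $T$ is stable. If $M\leq_1N$, then for any $a\in N\bs M$ and any $m$, infinitely many elements of $M$ are equivalent to $a$ under all of $E_0,\dots,E_m$. Hence all components are singletons, no chain has three terms, and $T$ is shallow.
\end{example}

This example needs infinitely many axioms. We do not know whether a shallow theory axiomatized by a single universal sentence in a finite language can be Borel complete.

\end{document}
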